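\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Standing Notations}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Br}{{\rm Br}}\newcommand{\Brnr}{{\rm Br}_{\rm nr}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\title[Fields of invariants for groups of order $128$]
{Fields of invariants for groups of order $128$\\ via tori and conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group and let $\bC(G)$ be the field of invariants of its regular representation. Hoshi proved that if $G$ has order $128$ and its Bogomolov multiplier $B_0(G)$ is non-zero, then $\bC(G)$ is stably isomorphic to one of three explicit fields, determined by the isoclinism family of $G$. His proof is a separate computation for each of eleven families. We give a short structural proof. For any finite group $G$ with $B_0(G)\neq 0$ which has an abelian normal subgroup with quotient $C_2\times C_2$, we show that $B_0(G)$ determines the stable isomorphism class of $\bC(G)$. This settles eight families at once. The other three follow from the isotropy criterion for quadratic forms of dimension four.
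\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. It permutes independent variables $x_g$ $(g\in G)$ by left translation, and we write $\bC(G)=\bC(x_g:g\in G)^G$. Noether's problem over $\bC$ is to decide whether this field is purely transcendental. More generally, one may try to classify the fields $\bC(G)$ up to stable isomorphism. Here two fields $K$ and $L$ are \emph{stably $\bC$-isomorphic}, written $K\sim L$, if they become $\bC$-isomorphic after finitely many variables are adjoined to each.

The basic invariant of this relation is the unramified Brauer group $\Brnr(K)$. It consists of the classes in $\Br(K)$ which come from $\Br(R)$ for every discrete valuation ring $R\supset\bC$ with fraction field $K$. It vanishes if $K$ is rational, stably rational or retract rational over $\bC$ (Saltman \cite{Sal84}).

\begin{theorem}[{Bogomolov \cite[Theorem 3.1]{Bog88}, Saltman \cite[Theorem 12]{Sal90}}]\label{thBog}
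The group $\Brnr(\bC(G))$ is isomorphic to the Bogomolov multiplier $B_0(G)$, the group of classes in $H^2(G,\bQ/\bZ)$ which vanish on every subgroup generated by two commuting elements.
\end{theorem}

Two groups are \emph{isoclinic} if there are isomorphisms between their central quotients and between their commutator subgroups which are compatible with the commutator maps.

\begin{theorem}[{Bogomolov and B\"ohning \cite[Theorem 6]{BB13}}]\label{thBB}
Isoclinic finite groups $G_1$ and $G_2$ satisfy $\bC(G_1)\sim\bC(G_2)$.
\end{theorem}

{\it The case where $G$ is a group of order $64$.}

Chu, Hu, Kang and Kunyavskii \cite{CHKK10} found that the groups of order $64$ with $B_0(G)\neq0$ form a single isoclinism family. For these groups $\bC(G)$ is stably isomorphic to the following field (\cite{CHKK10}, \cite{HKK14}; see \cite[Theorem 4.4]{HKY} for other models).

\begin{definition}\label{defL1}
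Put $L_\bC^{(1)}=\bC(X_1,\ldots,X_4)^{\la\tau\ra}$, where
\[
\tau: X_1\mapsto -X_1,\ X_2\mapsto \frac{X_4}{X_2},\
X_3\mapsto \frac{(X_4-1)(X_4-X_1^2)}{X_3},\ X_4\mapsto X_4.
\]
\end{definition}

{\it The case where $G$ is a group of order $128$.}

We number the isoclinism families $\Phi_1,\ldots,\Phi_{115}$ as in \cite{JNO90}.

\begin{theorem}[{Moravec \cite[Section 8]{Mor12}, see also \cite{JM14}, \cite[Table 1]{Hos16}}]\label{thMo}
Let $G$ have order $128$. Then $B_0(G)\simeq C_2$ in the families $\Phi_j$ with $j=16$, $31$, $37$, $39$, $43$, $58$, $60$, $80$, $106$, $114$, and $B_0(G)\simeq C_2\times C_2$ in $\Phi_{30}$. In all other families $B_0(G)=0$.
\end{theorem}

\begin{definition}[Hoshi \cite{Hos16}]\label{defL23}
(i) Put $L_\bC^{(2)}=\bC(X_1,\ldots,X_6)^{\la\rho\ra}$, where $\la\rho\ra\simeq C_4$ acts by
\begin{align*}
\rho:\ & X_1\mapsto X_2,\ X_2\mapsto -X_1,\ X_3\mapsto X_4,\ X_4\mapsto X_3,\\
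& X_5\mapsto X_6,\ X_6\mapsto \frac{(X_1^2X_2^2-1)(X_1^2X_3^2+X_2^2-X_3^2-1)}{X_5}.
\end{align*}
(ii) Put $L_\bC^{(3)}=\bC(X_1,\ldots,X_7)^{\la\lambda_1,\lambda_2\ra}$, where $\la\lambda_1,\lambda_2\ra\simeq C_2\times C_2$ acts by
\begin{align*}
\lambda_1:\ & X_1\mapsto X_1,\ X_2\mapsto \frac{X_1}{X_2},\ X_3\mapsto \frac{1}{X_1X_3},\ X_4\mapsto \frac{X_2X_4}{X_1X_3},\\
& X_5\mapsto \frac{1-X_1X_6^2}{X_5},\ X_6\mapsto -X_6,\ X_7\mapsto X_7,\\
\lambda_2:\ & X_1\mapsto \frac{1}{X_1},\ X_2\mapsto X_3,\ X_3\mapsto X_2,\ X_4\mapsto \frac{(1-X_1X_6^2)(1-X_1X_7^2)}{X_4},\\
& X_5\mapsto -X_5,\ X_6\mapsto -X_1X_6,\ X_7\mapsto -X_1X_7.
\end{align*}
\end{definition}

Our purpose is to give a simpler proof of the following result.

\begin{theorem}[{Hoshi \cite[Theorem 1.31]{Hos16}}]\label{thm}
If $G$ has order $128$ and $B_0(G)\neq0$, then $\bC(G)\sim L_\bC^{(m)}$, where
\[
m=\begin{cases}
1&\text{for }\Phi_{16},\Phi_{31},\Phi_{37},\Phi_{39},\Phi_{43},\Phi_{58},\Phi_{60},\Phi_{80},\\
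2&\text{for }\Phi_{106},\Phi_{114},\\
3&\text{for }\Phi_{30}.
\end{cases}
\]
Consequently $\Brnr(L_\bC^{(1)})\simeq\Brnr(L_\bC^{(2)})\simeq C_2$ and $\Brnr(L_\bC^{(3)})\simeq C_2\times C_2$, and none of the three fields is rational, stably rational or retract rational over $\bC$.
\end{theorem}

The proof in \cite{Hos16}, which is the only earlier one we know, starts from eleven explicit representations and transforms each by a chain of substitutions. We replace the first eight computations by one general statement, which also explains why they have the same outcome. Let $S$ be the torus over $k=\bC(t)$ defined by
\begin{equation}\label{eqS}
(x_1^2-ty_1^2)\,(x_2^2-(1-t)y_2^2)\,(x_3^2-t(1-t)y_3^2)=1,
\end{equation}
and let $K_n=k(S^n)$ be the function field of its $n$-th power.

\begin{theorem}\label{thKlein}
Let $G$ be a finite group with an abelian normal subgroup $A$ such that $G/A\simeq C_2\times C_2$. If $B_0(G)\neq0$, then $B_0(G)\simeq C_2^{\,n}$ for some $n$, and $\bC(G)\sim K_n$. In particular, $\bC(G)\sim L_\bC^{(1)}$ whenever $B_0(G)\simeq C_2$.
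\end{theorem}

For the remaining three families, we describe both $\bC(G)$ and $L_\bC^{(m)}$ by conics and quadrics. It then suffices to compare the fields over which these varieties have points, so no birational map between them has to be written down.

Several of the tools are classical. The passage from $\bC(G)$ to multiplicative invariants goes back to Saltman \cite{Sal90} and Barge \cite{Bar89}, and the use of Severi--Brauer varieties for central extensions to Saltman \cite{Sal84}. The stable classification of tori with a biquadratic splitting field is due to Kunyavskii \cite{Kun78}; see also Colliot-Th\'el\`ene and Sansuc \cite{CTS77}. We prove the form of it that we need in Lemma \ref{lemLat}. Tori of the shape \eqref{eqS} are studied by Colliot-Th\'el\`ene \cite{CT14}.

Like the original proof, ours relies on Theorems \ref{thBog}, \ref{thBB} and \ref{thMo} and on a presentation of one group in each family. The presentations are listed in Section \ref{seTable}. We use neither the field computations of \cite{Hos16} nor the result for order $64$. Hoshi's computations also give an auxiliary statement about these eleven groups over other base fields \cite[Theorem 2.1]{Hos16}, which we do not treat. Nor do we decide his question whether $L_\bC^{(1)}\sim L_\bC^{(2)}$.

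\begin{notation}
We put $[g,h]=g^{-1}h^{-1}gh$ and write $G(i)$ for the group of order $128$ with number $i$ in the GAP library \cite{GAP}. Apart from the finite fields $\bF_p$, all fields contain $\bC$, so $-1$ is a square. For a representation $V$ and a field $E$, we let $E(V)$ be the fraction field of $E\otimes_\bC{\rm Sym}\,V$, and $E(\bP V)$ its subfield generated over $E$ by ratios of vectors of $V$. Weil restriction is denoted by $R_{F'/F}$.

The class of a quaternion algebra is written $(a,b)$. This symbol is symmetric and bimultiplicative, depends only on square classes, and satisfies $(a,a)=(a,1-ay^2)=0$. For $\alpha_1,\ldots,\alpha_r\in\Br(F)$, we write $F\la\alpha_1,\ldots,\alpha_r\ra$ for the function field of a product of Severi--Brauer varieties with these classes. For a single symbol we always take the conic.
\end{notation}

\section{Proof of Theorem \ref{thm}}

In view of Theorem \ref{thBB}, one group from each family is enough. We shall prove the following.

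\begin{theorem}\label{thmain2}
{\rm (i)} $\bC(G(i))\sim L_\bC^{(1)}$ for $i=227$, $1345$, $242$, $36$, $1924$, $417$, $446$, $950$;\\
{\rm (ii)} $\bC(G(i))\sim L_\bC^{(2)}$ for $i=144$, $138$;\\
{\rm (iii)} $\bC(G(1544))\sim L_\bC^{(3)}$.
\end{theorem}

We begin with two standard results and four lemmas.

\begin{theorem}[{No-name lemma, see \cite[Theorem 1]{HK95}}]\label{thNN}
Let a finite group $\Gamma$ act on a rational function field $E(x_1,\ldots,x_r)$, preserving $E$ and $\sum Ex_i$, and acting faithfully on $E$. Then $\sum Ex_i$ has an $E$-basis of invariants. Hence $E(x_1,\ldots,x_r)^\Gamma$ is rational over $E^\Gamma$. In particular, $\bC(G)\sim\bC(V)^G$ for every faithful representation $V$ of $G$.
\end{theorem}

A $\Gamma$-lattice $N$ is \emph{coflasque} if $H^1(\Gamma',N)=0$ for all subgroups $\Gamma'$ of $\Gamma$.

\begin{theorem}[{Colliot-Th\'el\`ene and Sansuc \cite[Lemma 0.6, Proposition 9.5]{CTS87}}]\label{thCTS}
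Let $\Gamma$ be a finite group and $M$ a $\Gamma$-lattice.\\
{\rm (1)} There is a coflasque lattice $N\supset M$ such that $N/M$ is a permutation lattice.\\
{\rm (2)} Let $X$ be a smooth compactification of an $F$-torus which is split by a Galois extension with group $\Gamma$ and has character lattice $M$. Then
\[
\Br(X)/\Br(F)\simeq{\rm Ker}\Bigl\{H^2(\Gamma,M)\to\prod_{\gamma\in\Gamma}H^2(\la\gamma\ra,M)\Bigr\}.
\]
\end{theorem}

Put $\ell=k(\sqrt t,\sqrt{1-t})$ and $\pi={\rm Gal}(\ell/k)=\{1,\sigma_1,\sigma_2,\sigma_3\}$. The character lattice $J$ of $S$ is the quotient of $\bigoplus_{i=1}^3\bZ[\pi/\la\sigma_i\ra]$ by the sum of the six cosets. Thus $K_n=\ell(J^n)^\pi$, where $\ell(M)$ denotes the fraction field of the group algebra of a lattice $M$.

\begin{lemma}[{cf.\ \cite{Kun78}, \cite{CTS77}}]\label{lemLat}
Every coflasque $\pi$-lattice $N$ is the direct sum of some $J^n$ and a permutation lattice.
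\end{lemma}

\begin{proof}
{\it Step 1: removing free summands.}
For each character $\chi:\pi\to\{\pm1\}$ put $\varepsilon_\chi=\sum_{\sigma}\chi(\sigma)\sigma$. These four elements are congruent modulo $2$. Suppose that $\varepsilon_\chi x\notin2N$ for some $x\in N$ and one, hence every, $\chi$. Write $\varepsilon_\chi x=m_\chi y_\chi$ with $y_\chi$ primitive, choosing the sign so that $m_\chi\equiv1\pmod4$. Then
\[
x'=x+\sum_\chi\frac{1-m_\chi}{4}\,y_\chi
\]
satisfies $\varepsilon_\chi x'=y_\chi$ for all $\chi$. For any prime $p$, each non-zero ideal of $\bF_p[\pi]$ contains some $\varepsilon_\chi$. So the map $\bZ[\pi]\to N$, $1\mapsto x'$, is injective modulo every prime, and its cokernel is a lattice. An extension of a lattice by $\bZ[\pi]$ splits. By induction on the rank, we may therefore assume that $\varepsilon_\chi N\subset2N$ for all $\chi$.

{\it Step 2: generators.}
Put $N_0=N^\pi$, $N_i=N^{\la\sigma_i\ra}$ and $\overline N_i=N_i/N_0$. Inflation embeds $H^1(\pi/\la\sigma_i\ra,N_i)$ in $H^1(\pi,N)=0$. Hence, for $i=1,3$, an element of $N_i$ negated by $\sigma_2$ lies in $(1-\sigma_2)N_i$.

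Let $x\in N$. By Step 1 and this remark, $(1+\sigma_1)(1-\sigma_2)x=2(1-\sigma_2)x_1$ with $x_1\in N_1$. The element $(1-\sigma_2)(x-x_1)$ is negated by both $\sigma_1$ and $\sigma_2$, so it equals $(1-\sigma_2)x_3$ with $x_3\in N_3$. Then $x-x_1-x_3\in N_2$. Since $\pi$ acts on the $\overline N_i$ through distinct characters, we obtain
\[
N/N_0=\overline N_1\oplus\overline N_2\oplus\overline N_3.
\]

{\it Step 3: relations.}
The traces $c_i=1+\sigma_j:N_i\to N_0$ $(j\neq i)$ induce a map $\bigoplus_i\overline N_i/2\overline N_i\to N_0/2N_0$. Let $W$ be its kernel. If $(x_1,x_2,0)$ represents an element of $W$, then $(1+\sigma_3)(x_1+x_2)=2x_0$ with $x_0\in N_0$. As $H^1(\la\sigma_3\ra,N)=0$, we get $x_1+x_2-x_0\in(1-\sigma_3)N\subset2N+N_0$, so the element is zero. By symmetry, all three projections $W\to\overline N_i/2\overline N_i$ are injective.

Because $GL_r(\bZ)\to GL_r(\bF_2)$ is onto, a linearly independent family in the reduction of a lattice modulo $2$ lifts to part of a basis. Put $n=\dim W$. We can thus choose $e_{i1},e_{i2},\ldots\in N_i$, mapping to a basis of $\overline N_i$, so that the triples $(e_{1j},e_{2j},e_{3j})$, $j\leq n$, represent a basis of $W$. Put $c_{ij}=c_i(e_{ij})$. The $c_{ij}$ other than $c_{31},\ldots,c_{3n}$ are independent modulo $2N_0$. By adding an element of $N_0$ to $e_{ij}$ we may change $c_{ij}$ by any element of $2N_0$. So we may assume that these $c_{ij}$ are part of a basis of $N_0$, and that $c_{1j}+c_{2j}+c_{3j}=0$ for $j\leq n$.

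This basis of $N_0$ and the $e_{ij}$ together form a basis of $N$, which displays the decomposition. Each triple with $j\leq n$ generates a copy of $J$, each other $e_{ij}$ generates a copy of $\bZ[\pi/\la\sigma_i\ra]$, and the remaining basis vectors are fixed.
\end{proof}

\begin{lemma}\label{lemKn}
We have $\Brnr(K_n)\simeq C_2^{\,n}$ and $K_1\sim L_\bC^{(1)}$.
\end{lemma}

\begin{proof}
Let $X$ be a smooth compactification of $S^n$ over $k$. For $M=J$ the kernel in Theorem \ref{thCTS} (2) has order two \cite[Proposition 3.1]{CT14}, and $\Br(k)=0$ by Tsen's theorem. Hence $\Br(X)\simeq C_2^{\,n}$. This is the group of classes unramified at all discrete valuations of $K_n$ trivial on $k$. If a discrete valuation is non-trivial on $k$, then the completion of $K_n$ contains a completion $\hat k\simeq\bC((s))$ of $k$. All finite extensions of $\hat k$ are cyclic and $\Br(\hat k)=0$, so $\Br(X_{\hat k})=0$ by Theorem \ref{thCTS} (2). Thus $\Br(X)$ vanishes in the completion of $K_n$ and is unramified at this valuation too. Therefore $\Brnr(K_n)=\Br(X)$.

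In Definition \ref{defL1} put $a=X_1^2$ and $b=X_4$. Writing each of $X_2,X_3$ as $v+v'X_1$ with $v,v'$ invariant, we see that
\[
L_\bC^{(1)}=\bC(a,b)\bigl\la(a,b),\ (a,(b-1)(b-a))\bigr\ra.
\]
The first conic is $ax^2+by^2=1$. Its function field is $\bC(t,y,z)$, where $t=ax^2$ and $z=ty/x$. Since $a=z^2/(ty^2)$ and $b=(1-t)/y^2$, the second class becomes
\[
\bigl(t,\ (y^2-(1-t))(z^2-t(1-t))\bigr).
\]
With $x_2=yy_2$ and $x_3=zy_3$, equation \eqref{eqS} defines a conic of this same class over the field $\bC(t,y,z,y_2,y_3)$. Hence $K_1\simeq L_\bC^{(1)}(y_2,y_3)$.
\end{proof}

The next lemma is a variant of the known vanishing of $B_0$ for split extensions of bicyclic groups by abelian groups (see \cite{Bog88}, \cite{Bar89}).

\begin{lemma}\label{lemU}
Let $G$ and $A$ be as in Theorem \ref{thKlein}, with $B_0(G)\neq0$. Then $G$ has an irreducible representation of dimension $2$ on which $A$ acts by scalars.
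\end{lemma}

\begin{proof}
The image of $A$ in $G/[A,G]$ is central of index $4$, so it is enough to show that $G/[A,G]$ is non-abelian. Write $G=\la A,x,y\ra$. For $a,b\in A$ we have
\[
[xa,yb]=[x,y]\,[a,y]\,[b,x]^{-1},
\]
and these commutators fill the coset $[x,y][A,G]$. If $G/[A,G]$ were abelian, we could therefore choose $x$ and $y$ to commute.

Suppose so, and let $\widetilde G$ be the central extension of $G$ by $\bQ/\bZ$ given by a class in $B_0(G)$. Commuting elements of $G$ have commuting lifts. Thus the preimage $\widetilde A$ of $A$ is abelian, and lifts of $x$ and $y$ commute. The formula above, applied in $\widetilde G$, shows that every element of $[\widetilde G,\widetilde G]=[\widetilde A,\widetilde G]$ is a single commutator. A commutator which lies in $\bQ/\bZ$ comes from a commuting pair in $G$, so it is trivial. Hence $\bQ/\bZ$ embeds in the abelianization of $\widetilde G$. As $\bQ/\bZ$ is divisible, the extension splits. This contradicts $B_0(G)\neq0$.
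\end{proof}

\begin{lemma}\label{lemQ}
{\rm (1)} Let $X$ and $Y$ be $F$-varieties which are products of Weil restrictions of Severi--Brauer varieties or of smooth quadric surfaces. If they have points over the same field extensions of $F$, then $F(X)\sim F(Y)$. In particular, the stable class of $F\la\alpha_1,\ldots,\alpha_r\ra$ depends only on the subgroup generated by the $\alpha_i$.\\
{\rm (2)} For $a,b,d\in F^\times$, the diagonal quadratic form $\la1,a,b,abd\ra$ is isotropic over $F$ if and only if $(a,b)$ splits over $F(\sqrt d)$.
\end{lemma}

\begin{proof}
Both facts are well known. A variety as in (1) is rational as soon as it has a point. Hence $F(X\times Y)$ is rational over both $F(X)$ and $F(Y)$.

Over $F(\sqrt d)$ the form in (2) is the norm form of $(a,b)$. It remains to see that it cannot be anisotropic over $F$ and isotropic over $F(\sqrt d)$. In that case it would contain a multiple of $\la1,-d\ra$. The complementary plane would have determinant $-1$ and so be isotropic, a contradiction.
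\end{proof}

\begin{proof}[Proof of Theorem \ref{thKlein}]
Let $U$ be the representation given by Lemma \ref{lemU}. The group $G/A$ acts faithfully on $\bC(\bP U)$. The field $\ell$ is also rational in one variable, and all Klein four-subgroups of $PGL_2(\bC)$ are conjugate. So we may identify $\bC(\bP U)$ with $\ell$ and $G/A$ with $\pi$.

Let $V$ be the regular representation. By Theorem \ref{thNN}, $\bC(V)\otimes U$ has an invariant basis, so $\ell(V)^G$ is rational over $\bC(G)$. As $V$ is a sum of representations induced from characters of $A$, it has a basis of $A$-eigenvectors which $G$ permutes up to scalars. The field $\ell(V)^A$ is generated by the group $\mathcal M$ of $A$-invariant Laurent monomials in this basis with coefficients in $\ell^\times$. Taking exponents gives an exact sequence of $\pi$-modules
\[
1\to\ell^\times\to\mathcal M\to M\to0
\]
with $M$ a lattice. By Hilbert's Theorem 90 and Tsen's theorem, $\ell^\times$ is cohomologically trivial, and hence so is ${\rm Hom}(M,\ell^\times)$ \cite[Chapter IX, \S5]{Ser79}. The sequence therefore splits, and $\ell(V)^G\simeq\ell(M)^\pi$.

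Choose $N\supset M$ as in Theorem \ref{thCTS} (1). By Lemma \ref{lemLat}, $N$ is the sum of some $J^n$ and a permutation lattice. By Theorem \ref{thNN}, $\ell(N)^\pi$ is rational over both $\ell(M)^\pi$ and $\ell(J^n)^\pi$. Thus $\bC(G)\sim K_n$. The other assertions follow from Lemma \ref{lemKn} and Theorem \ref{thBog}.
\end{proof}

{\it Proof of Theorem \ref{thmain2}.}

We use three standard instances of Galois descent.

\begin{itemize}
\item[(D1)] If the conjugation of a quadratic extension $F(\sqrt a)/F$ is extended by $X\mapsto f/X$ with $f\in F^\times$, then the fixed field of $F(\sqrt a)(X)$ is $F\la(a,f)\ra$. To see this, write $X=v+v'\sqrt a$, so that $v^2-av'^2=f$.

\item[(D2)] Let $E=F(\sqrt{a_1},\ldots,\sqrt{a_r})$ have degree $2^r$ and Galois group $\Gamma$, and let $\tau_i\in\Gamma$ negate $\sqrt{a_i}$ only. Suppose that $\Gamma$ acts projectively on a complex vector space $V$, and that lifts of $\tau_i,\tau_j$ have commutator $(-1)^{e_{ij}}$. Then $E(\bP V)^\Gamma=F\la\sum_{i<j}e_{ij}(a_i,a_j)\ra$. Indeed, the class of this Severi--Brauer variety comes from the factor set in $H^2(\Gamma,\bC^\times)$. That class is determined by its commutator pairing, so it is the corresponding sum of cup products of quadratic characters.

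\item[(D3)] Let $F'/F$ be Galois with group $\Gamma$, and let $X$ be a geometrically integral $F'$-variety. Suppose that the action of $\Gamma$ extends to a field which is the free composite over $F'$ of the conjugates $\gamma F'(X)$, $\gamma\in\Gamma$. Then the fixed field is $F(R_{F'/F}X)$.
\end{itemize}

Cases 1, 2 and 3 below prove (i), (ii) and (iii) respectively.

\bigskip
Case 1: the groups in (i), which belong to $\Phi_{16}$, $\Phi_{31}$, $\Phi_{37}$, $\Phi_{39}$, $\Phi_{43}$, $\Phi_{58}$, $\Phi_{60}$, $\Phi_{80}$.

Take $A=\la g_r,g_4,g_5,g_6,g_7\ra$, with $r$ as in Table 1. No listed commutator involves two of these generators, so $A$ is abelian. The right-hand side of every relation is a word in them, so $A$ is normal and $G/A\simeq C_2\times C_2$. Since $B_0(G)\simeq C_2$, Theorem \ref{thKlein} gives $\bC(G)\sim L_\bC^{(1)}$.

\bigskip
Case 2: $G=G(144)$ or $G(138)$, which belong to $\Phi_{106}$ and $\Phi_{114}$.

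Put $h=g_4g_2$, $D=\la g_5,g_6,g_7\ra\simeq C_4\times C_2$ and $H=\la h,g_3,D\ra$. In both groups the relations show the following. The subgroups $D$ and $H$ are normal, and $G=H\rtimes\la g_1\ra$, where $g_1$ has order $4$ and $g_1^2=g_4$. Both $g_2$ and $g_4$ invert $D$, and $D$ is central in $H$. The groups $H/D$ and $D/\la g_7\ra$ are isomorphic to $C_2\times C_2$. Finally $[g_3,h]=g_7$, and
\begin{equation}\label{eqcomm}
[h,g_4]\equiv g_5g_6,\qquad[g_3,g_4]\equiv g_6\pmod{\la g_7\ra}.
\end{equation}

{\it Step 1: $\bC(G)$ and the Weil restriction of a conic.}
Let $U$ be an irreducible representation of $H$ on which $g_7=-1$. It has dimension $2$; let $p_0,q_0$ be a basis. Put $V={\rm Ind}_H^GU=\bigoplus_jg_1^jU$, $q_j=g_1^jq_0$ and $z_j=g_1^j(p_0/q_0)$, with $j\in\bZ/4\bZ$. The group $D$ acts on $g_1^jU$ by a character $\chi_j$, and $\chi_{j+2}=\chi_j^{-1}$. The characters $\psi_j=\chi_j\chi_{j+1}$ are trivial on $g_7$. From $[g_6,g_1]=g_5^2=g_7$ we get $\psi_j(g_6)=-1$ and $(\psi_0\psi_1)(g_5)=-1$. So $\psi_0,\psi_1$ generate the dual of $D/\la g_7\ra$.

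Since $H/\la g_7\ra$ is abelian, $\psi_0$ extends to a character of $H$. Let $V'$ be the representation of $G$ induced from this character, with basis $w_j=g_1^jw_0$, and put $\xi_j=w_{j+2}/w_j$. An element $x\in H$ multiplies $\xi_j$ by $\psi_j([x,g_4])$. By \eqref{eqcomm}, $H/D$ acts on $\xi_0,\xi_1$ as the full group of sign changes. Also $g_1:\xi_0\mapsto\xi_1\mapsto1/\xi_0$. Hence $G/D$ acts faithfully on
\[
E=\bC(\xi_0,\xi_1,z_0,z_1,z_2,z_3),
\]
and $G$ acts faithfully on $\bC(V\oplus V')=E(q_0,q_1,q_2,q_3,w_0,w_1)$.

Let $E'$ be generated over $E$ by the six $D$-invariants
\[
q_0q_2,\qquad q_1q_3,\qquad q_jq_{j+1}/w_j\quad(j\in\bZ/4\bZ).
\]
Then $\bC(V\oplus V')=E'(q_0,q_1)$, and $E'$ contains $(q_0q_1)^2$ and $(q_1/q_0)^2$. The degree over $E'$ is thus at most $8=|D|$, so $E'=\bC(V\oplus V')^D$. The group $G$ permutes the six invariants up to factors in $E^\times$. Theorem \ref{thNN} now gives $\bC(G)\sim E^G$.

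Put $F_4=\bC(\xi_0^2,\xi_1^2)$, $F_2=F_4^{\la g_4\ra}$ and $F=F_4^{\la g_1\ra}$. By (D2), $\bC(\xi_0,\xi_1,z_0)^H$ is the function field of the conic $C$ over $F_4$ with class $(\xi_0^2,\xi_1^2)$. The field $E^H$ is the free composite of its four conjugates under $\la g_1\ra$. By (D3),
\begin{equation}\label{eqC}
\bC(G)\sim F(R_{F_4/F}C).
\end{equation}

{\it Step 2: comparison with $L_\bC^{(2)}$.}
Put $Y_j=(\xi_j^2-1)/(\xi_j^2+1)$. Then $F_4=\bC(Y_0,Y_1)$ and $g_1:Y_0\mapsto Y_1\mapsto-Y_0$. Define
\[
b=1-Y_0^2,\qquad b'=1-Y_1^2,\qquad s=Y_0Y_1,\qquad a=-Y_0^2\,b'/b,\qquad a'=-Y_1^2\,b/b'.
\]
As $1-Y_j^2=4\xi_j^2/(\xi_j^2+1)^2$, the class of $C$ is $(b,b')$. We also have
\[
aa'=s^2,\qquad(1-a)b=(1-a')b'=1-s^2.
\]
Hence $F_2=\bC(b,s)=\bC(a,s)$, and $g_1$ acts on it by $a\mapsto s^2/a$, $s\mapsto-s$. In the notation of Definition \ref{defL23} (i), we may therefore identify $F_2$ with $\bC(X_1,X_2)^{\la\rho^2\ra}$ by $a=X_1^2$, $s=X_1X_2$, and then $g_1$ acts as $\rho$.

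The involution $\rho^2$ negates $X_1$ and $X_2$, fixes $X_3$, and sends $X_5$ to $f/X_5$, where
\[
f=(1-s^2)\bigl((1-a)X_3^2+1-a'\bigr)=(1-s^2)^2\Bigl(\frac{X_3^2}{b}+\frac1{b'}\Bigr).
\]
By (D1), $\bC(X_1,X_2,X_3,X_5)^{\la\rho^2\ra}$ is the function field of the quadric $Q$ over $F_2$ given by the form
\[
\la1,a,b,b'\ra\simeq\la1,b,b',bb'd\ra,\qquad d=Y_0^2.
\]
Its conjugate under $\rho$ is $\bC(X_1,X_2,X_4,X_6)^{\la\rho^2\ra}$, so $L_\bC^{(2)}=F(R_{F_2/F}Q)$ by (D3).

Now $F_4=F_2(\sqrt d)$. For a field $F'\supset F$, apply Lemma \ref{lemQ} (2) to each factor of $F_2\otimes_FF'$. It shows that $Q$ has a point over $F_2\otimes_FF'$ exactly when $C$ has a point over $F_4\otimes_FF'$. Thus $R_{F_2/F}Q$ and $R_{F_4/F}C$ have points over the same fields. Lemma \ref{lemQ} (1) and \eqref{eqC} give $\bC(G)\sim L_\bC^{(2)}$.

\bigskip
Case 3: $G=G(1544)$, which belongs to $\Phi_{30}$.

For independent variables $a,b,c,y,z,w$ put
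\[
p=1-abcy^2,\qquad q=1-bcz^2,\qquad r=1-abw^2.
\]
We show that both $\bC(G)$ and $L_\bC^{(3)}$ are stably isomorphic to
\[
\Omega=\bC(a,b,c,y,z,w)\bigl\la(b,c),\ (a,bp),\ (a,cr),\ (b,pqr)\bigr\ra.
\]

{\it Step 1: $\bC(G)\sim\Omega$.}
The subgroup $Z=\la g_5,g_6,g_7\ra\simeq C_2^3$ is central, with quotient $C_2^4$. Put $F=\bC(a,b,c,e)$, where $e$ is another variable. Let $G/Z$ act on $E=\bC(\sqrt a,\sqrt b,\sqrt c,\sqrt e)$, with $g_1,\ldots,g_4$ negating one root each, in this order. For $i=5,6,7$, choose a representation $V_i$ on which $g_i=-1$ and the other two generators of $Z$ act trivially, and choose $0\neq v_i\in V_i$. Then
\[
E(V_5\oplus V_6\oplus V_7)^Z=E(\bP V_5)(\bP V_6)(\bP V_7)(v_5^2,v_6^2,v_7^2).
\]
Theorem \ref{thNN} removes the $v_i^2$. Reading the commutators from Table 1 and using (D2), we get
\[
\bC(G)\sim K:=F\bigl\la(a,b)+(bc,e),\ (a,c)+(b,e),\ (b,c)\bigr\ra.
\]

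The following argument is a generic form of the classical common slot lemma for quaternion algebras. The class $(a,b)$ splits over $K(\sqrt{bc})$, and $(a,c)$ splits over $K(\sqrt b)$. By Lemma \ref{lemQ} (2), the forms $\la1,a,b,ab\cdot bc\ra$ and $\la1,a,c,ac\cdot b\ra$ are isotropic over $K$. The function fields of their quadrics are $K(y)\la(a,bp)\ra$ and $K(w)\la(a,cr)\ra$, so these fields are rational over $K$. Since $(abc,p)=(ab,r)=0$, we have
\[
(a,b)+(bc,e)+(a,bp)=(bc,ep),\qquad(a,c)+(b,e)+(a,cr)=(b,er).
\]
By Lemma \ref{lemQ} (1),
\[
K\sim F(y,w)\bigl\la(bc,ep),\ (b,c),\ (a,bp),\ (a,cr),\ (b,er)\bigr\ra.
\]
The first conic is birational to $ep=v^2(1-bcz^2)$, with coordinates $v,z$. This equation eliminates $e=v^2q/p$ and turns $(b,er)$ into $(b,pqr)$. Hence the field on the right is $\Omega(v)$.

{\it Step 2: $L_\bC^{(3)}\sim\Omega$.}
Adjoin variables $\alpha,\beta,\gamma$ to $\bC(X_1,\ldots,X_7)$, put $\gamma'=\gamma/X_1$, and extend the action by
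\[
\lambda_1:(\alpha,\beta,\gamma,\gamma')\mapsto(-\alpha,\beta,\gamma,\gamma'),\qquad
\lambda_2:(\alpha,\beta,\gamma,\gamma')\mapsto(\alpha,-\beta,\gamma',\gamma).
\]
By Theorem \ref{thNN}, the new fixed field is rational over $L_\bC^{(3)}$. Put $a=\alpha^2$, $b=\beta^2$, $c=\gamma\gamma'$, $Y=\gamma'X_2$ and $Y'=\gamma X_3$. Then $\lambda_2$ exchanges $Y$ and $Y'$, while $\lambda_1$ sends $Y,Y',X_4$ to $c/Y$, $c/Y'$, $X_4Y/Y'$. The elements
\[
y=\frac{X_6}{\alpha\beta\gamma'},\qquad z=\frac{X_7}{\beta\gamma'},\qquad w=\frac{Y-Y'}{\alpha\beta(Y+Y')}
\]
are invariant, and they give $p=1-X_1X_6^2$, $q=1-X_1X_7^2$ and $r=4YY'/(Y+Y')^2$. The whole field is generated over $\bC(\alpha,\beta,c,y,z,w)$ by $\gamma$ and
\[
W_1=\beta X_5,\qquad W_2=\frac{2YY'}{Y+Y'},\qquad W_3=\frac{2YX_4}{Y+Y'}.
\]
The action on these four generators is
\begin{align*}
\lambda_1&:(\gamma,W_1,W_2,W_3)\mapsto(\gamma,\ bp/W_1,\ cr/W_2,\ W_3),\\
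\lambda_2&:(\gamma,W_1,W_2,W_3)\mapsto(c/\gamma,\ W_1,\ W_2,\ pqr/W_3).
\end{align*}
Applying (D1) to each of them shows that the fixed field is $\Omega$. \qed

\begin{proof}[Proof of Theorem \ref{thm}]
By Theorem \ref{thMo}, $G$ is isoclinic to a group in Table 1. Theorems \ref{thBB} and \ref{thmain2} give $\bC(G)\sim L_\bC^{(m)}$ with the stated $m$. The unramified Brauer groups are then given by Theorems \ref{thBog} and \ref{thMo}. They are non-zero, so the three fields are not rational, stably rational or retract rational.
\end{proof}

\begin{remark}
Theorem \ref{thKlein} also applies to $G(1544)$, with $A=\la g_1,g_4,g_5,g_6,g_7\ra$. Hence $L_\bC^{(3)}\sim K_2$. So $L_\bC^{(1)}$ and $L_\bC^{(3)}$ are, stably, the function fields of one torus over $\bC(t)$ and of its square.
\end{remark}

\section{Presentations of the eleven groups}\label{seTable}

Table 1 gives the power-commutator presentations from the GAP library and the isoclinism families, as recorded in \cite[Section 2]{Hos16}. The generators are $g_1,\ldots,g_7$, and $[i,j]$ abbreviates $[g_i,g_j]$. Every square $g_i^2$ and every commutator $[i,j]$ with $i>j$ which is not listed is trivial. The last column gives the index $r$ used in Case 1.

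\begin{center}
{\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|c|}\hline
Family&Group&Relations&$r$\\\hline
$\Phi_{16}$&$G(227)$&$g_1^2=g_5$, $g_4^2=g_6$, $g_5^2=g_7$,&3\\
&&$[2,1]=g_4$, $[3,1]=g_7$, $[3,2]=g_6g_7$, $[4,1]=[4,2]=g_6$&\\\hline
$\Phi_{31}$&$G(1345)$&$[2,1]=[4,3]=g_5$, $[3,1]=g_6$, $[3,2]=g_7$&2\\\hline
$\Phi_{37}$&$G(242)$&$g_1^2=g_5$, $g_4^2=g_7$,&3\\
&&$[2,1]=g_4$, $[3,1]=[4,2]=g_7$, $[4,1]=g_6$, $[5,2]=g_6g_7$&\\\hline
$\Phi_{39}$&$G(36)$&$g_1^2=g_4$, $g_2^2=g_5$,&3\\
&&$[2,1]=g_3$, $[3,1]=[4,2]=g_6$, $[3,2]=[5,1]=g_7$&\\\hline
$\Phi_{43}$&$G(1924)$&$g_6^2=g_7$, $[2,1]=[4,1]=g_5$, $[3,1]=g_6$,&2\\
&&$[3,2]=g_5g_7$, $[6,1]=[6,3]=g_7$&\\\hline
$\Phi_{58}$&$G(417)$&$g_2^2=g_4$, $g_4^2=g_6$, $g_5^2=g_7$, $[2,1]=g_4$, $[3,1]=g_5$,&2\\
&&$[3,2]=[4,1]=g_6$, $[5,1]=[5,3]=g_7$&\\\hline
$\Phi_{60}$&$G(446)$&$g_2^2=g_4$, $g_3^2=g_5$, $g_4^2=g_6$, $g_5^2=g_7$,&3\\
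&&$[2,1]=g_4$, $[3,1]=g_5$, $[3,2]=[4,1]=g_6$, $[5,1]=g_7$&\\\hline
$\Phi_{80}$&$G(950)$&$g_2^2=g_4g_6$, $g_4^2=g_6g_7$, $g_6^2=g_7$,&3\\
&&$[2,1]=g_4$, $[3,1]=g_5$, $[4,1]=g_6$, $[3,2]=[6,1]=g_7$&\\\hline
$\Phi_{106}$&$G(144)$&$(*)$, $g_2^2=g_6$, $g_3^2=g_6g_7$, $[4,2]=g_5g_6$&\\\hline
$\Phi_{114}$&$G(138)$&$(*)$, $g_3^2=g_6$, $[4,2]=g_5g_6g_7$&\\\hline
$\Phi_{30}$&$G(1544)$&$[2,1]=[4,3]=g_5$, $[3,1]=g_6$, $[3,2]=g_7$, $[4,2]=g_5g_6$&\\\hline
\end{tabular}}

\medskip
Table 1: One group from each family with $B_0(G)\neq0$
\end{center}

Here $(*)$ stands for the relations common to $G(144)$ and $G(138)$:
\begin{gather*}
g_1^2=g_4,\quad g_5^2=g_7,\quad[2,1]=g_3,\quad[3,1]=g_5,\quad[3,2]=[5,1]=g_6,\\
[4,3]=g_6g_7,\quad[5,2]=[5,4]=[6,1]=g_7.
\end{gather*}

\begin{thebibliography}{CHKK10}

\bibitem[Bar89]{Bar89} J. Barge, {\it Cohomologie des groupes et corps d'invariants multiplicatifs}, Math. Ann. {\bf 283} (1989), 519--528.

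\bibitem[Bog88]{Bog88} F. A. Bogomolov, {\it The Brauer group of quotient spaces by linear group actions}, Math. USSR Izv. {\bf 30} (1988), 455--485.

\bibitem[BB13]{BB13} F. A. Bogomolov, C. B\"ohning, {\it Isoclinism and stable cohomology of wreath products}, in: Birational Geometry, Rational Curves, and Arithmetic, Springer, 2013, 57--76.

\bibitem[CHKK10]{CHKK10} H. Chu, S.-J. Hu, M. Kang, B. E. Kunyavskii, {\it Noether's problem and the unramified Brauer group for groups of order $64$}, Int. Math. Res. Not. (2010), 2329--2366.

\bibitem[CT14]{CT14} J.-L. Colliot-Th\'el\`ene, {\it Groupe de Brauer non ramifi\'e d'espaces homog\`enes de tores}, J. Th\'eor. Nombres Bordeaux {\bf 26} (2014), 69--83; arXiv:1210.3644.

\bibitem[CTS77]{CTS77} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, {\it La R-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 10} (1977), 175--229.

\bibitem[CTS87]{CTS87} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, {\it Principal homogeneous spaces under flasque tori: applications}, J. Algebra {\bf 106} (1987), 148--205.

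\bibitem[GAP]{GAP} The GAP Group, {\it GAP -- Groups, Algorithms, and Programming}, Small Groups library.

\bibitem[HK95]{HK95} M. Hajja, M. Kang, {\it Some actions of symmetric groups}, J. Algebra {\bf 177} (1995), 511--535.

\bibitem[Hos16]{Hos16} A. Hoshi, {\it Birational classification of fields of invariants for groups of order $128$}, J. Algebra {\bf 445} (2016), 394--432; arXiv:1404.0308.

\bibitem[HKK14]{HKK14} A. Hoshi, M. Kang, H. Kitayama, {\it Quasi-monomial actions and some $4$-dimensional rationality problems}, J. Algebra {\bf 403} (2014), 363--400.

\bibitem[HKY]{HKY} A. Hoshi, M. Kang, A. Yamasaki, {\it Multiplicative invariant fields of dimension $\leq6$}, arXiv:1609.04142.

\bibitem[JNO90]{JNO90} R. James, M. F. Newman, E. A. O'Brien, {\it The groups of order $128$}, J. Algebra {\bf 129} (1990), 136--158.

\bibitem[JM14]{JM14} U. Jezernik, P. Moravec, {\it Bogomolov multipliers of groups of order $128$}, Exp. Math. {\bf 23} (2014), 174--180.

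\bibitem[Kun78]{Kun78} B. E. Kunyavskii, {\it On tori with a biquadratic splitting field}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 42} (1978), 580--587.

\bibitem[Mor12]{Mor12} P. Moravec, {\it Unramified Brauer groups of finite and infinite groups}, Amer. J. Math. {\bf 134} (2012), 1679--1704.

\bibitem[Sal84]{Sal84} D. J. Saltman, {\it Noether's problem over an algebraically closed field}, Invent. Math. {\bf 77} (1984), 71--84.

\bibitem[Sal90]{Sal90} D. J. Saltman, {\it Multiplicative field invariants and the Brauer group}, J. Algebra {\bf 133} (1990), 533--544.

\bibitem[Ser79]{Ser79} J.-P. Serre, {\it Local Fields}, Graduate Texts in Math. {\bf 67}, Springer, 1979.

\end{thebibliography}

\end{document}
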